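\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\iu}{\mathrm i}
\newcommand{\matI}{\mathbb I}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{{\bs v}}
\newcommand{\bw}{{\bs w}}
\newcommand{\bn}{{\bs n}}
\newcommand{\br}{{\bs r}}
\newcommand{\1}{{\bs 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Jordan chains of a multidimensional Markov additive process,\\ with applications to first passage and fluid networks}
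\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan chains of the matrix exponent of a Markov additive process (MAP) give linear equations for the unknown boundary terms in first passage and reflection problems. We prove that these equations determine the boundary terms in every dimension. They identify the law of the first exit from any convex set that the process cannot leave by a jump. After one normalization, they identify the stationary distribution of every stable open fluid network with spectrally positive MAP input, whatever the routing. The same holds for finite buffers fed by Markov-modulated Brownian motion, zero drift included. The unknowns range over complex measures, and the input may be degenerate. It follows that the basic adjoint relationship of these models has a unique signed solution up to a factor, which was recently proved for Harrison--Reiman reflected Brownian motion. An explicit example shows that the Dai--Harrison positivity conjecture fails in a rectangle if the reflection directions are unrestricted.
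\end{abstract}

\noindent AMS Subject classification: Primary 60K25; Secondary 60G51, 60J60, 60K37\\
Keywords: Markov additive processes; stochastic fluid networks; Jordan chains; kernel method; basic adjoint relationship

\section{Introduction}
A network of buffers in a random environment is commonly described by a Markov additive process (MAP) in $\R^d$, reflected at the boundary of an orthant or a box \cite{KW96,KR,MZ}. The law of the input is encoded in its matrix exponent $F(\a)$, and the basic task is to get from $F(\a)$ to the law of the buffer contents.

The standard route starts from the martingales of \cite{KW92,AK}. In stationarity they give
\begin{equation}\label{eq:bar}
\hat\mu(\a)F(\a)+\sum_f(\a\cdot\br_f)\,\hat\nu_f(\a)=0.
\end{equation}
Here $\hat\mu$ is the transform of the stationary distribution, $\br_f$ is the direction of reflection on the face $f$, and $\hat\nu_f$ is the transform of an unknown measure on that face. Since $\hat\mu$ has no poles, each zero of $\det F(\a)$ yields linear equations which involve the boundary terms only. The question is whether these equations suffice.

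For $d=1$ the unknowns are finitely many constants. The question was left open in \cite{AK} and answered by D'Auria, Ivanovs, Kella and Mandjes \cite{DIKM}, who identified the first passage process from the Jordan chains of $F(\a)$; see \cite{IP} for the exit theory that followed. Their proof rests on a count: there are as many zeros as unknowns. For $d\ge2$ the unknowns are functions of $d-1$ variables and the zeros form a hypersurface, so no count is possible.

We show that the equations nevertheless suffice in every dimension. Our main result, Theorem~\ref{thm:main}, covers every stable open fluid network with spectrally positive MAP input. Feedback is allowed, the inputs of the stations may be dependent or degenerate, and only first moments are required.

In dimension two, equations of this kind are solved for many models by reduction to boundary value problems \cite{CB,FIM,Fr}. We are not aware of a general uniqueness theorem for them in higher dimensions, even for Brownian input. More is known about the full equation \eqref{eq:bar}, which for diffusions is called the basic adjoint relationship. Its \emph{nonnegative} solutions are stationary measures; see \cite{KaR} and the references there. Solutions produced by analytic or numerical methods are not known in advance to be nonnegative, and Dai and Harrison \cite{DH91,DH92} conjectured that nonnegativity is automatic; see also \cite{DD}. Lu and Zhu \cite{LZ} recently proved this for reflected Brownian motion of Harrison--Reiman type, and showed that it can fail for completely-$\mathcal S$ reflection matrices. Their uniqueness theorem is the case of Corollary~\ref{cor:bar} with one background state, nondegenerate Brownian input, infinite buffers and an M-matrix. Even in that case Theorem~\ref{thm:main} says more, because it does not assume that $\hat\mu$ is the transform of anything.

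Section 2 collects what we need about Jordan chains, potentials and the reflection map. In Section 3 we identify the law of the first exit from a convex set. Section 4 adapts the argument to reflected processes and treats their time-dependent behaviour. The stationary problem is solved in Section 5 for infinite buffers and in Section 6 for finite buffers. Section 7 is about signed solutions of \eqref{eq:bar} and contains the counterexample.

Several ideas are borrowed. The link between Jordan chains and first passage comes from \cite{DIKM}. That exponential solutions suffice on convex sets is the theme of Malgrange's approximation theorem \cite[Sec.\ 7.3]{Ho} and of the Fokas method \cite{As}. The use of a smoothed resolvent as a test function is due to \cite{LZ}. The decay of perturbations under repeated reflection is studied in \cite{KW96,KR,LR}. What we add is a sweeping argument which builds the interior solution from the boundary terms (Proposition~\ref{prop:support}), and a pathwise proof of the boundary condition which needs neither ellipticity nor differentiability of the flow (Lemma~\ref{lem:test}). We do not obtain closed formulas, and we do not treat general P-matrices.

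The rest of this section introduces the model.

\subsection{Skip-free MAP}
Let $J(t)$ be an irreducible Markov chain on $E=\{1,\ldots,N\}$ with rate matrix $Q=(q_{ij})$ and stationary distribution $\bs\pi$. The process $X(t)\in\R^d$ starts at $0$. While $J=i$ it moves as a L\'evy process $X_i$ with exponent $\psi_i(\a)=\log\e e^{\a\cdot X_i(1)}$, and a transition from $i$ to $j$ causes an independent jump with transform $G_{ij}(\a)$, where $G_{ii}=1$. Then \cite[Ch.\ XI]{APQ}
\[
\e[e^{\a\cdot X(t)};J(t)]=e^{F(\a)t},\qquad F(\a)=\big(q_{ij}G_{ij}(\a)\big)+\diag\big(\psi_i(\a)\big).
\]
If $X$ has finite first moments, $\kappa=\lim X(t)/t$ is its asymptotic drift. If $X$ is continuous we call it a Markov-modulated Brownian motion (MMBM). We regard a function on $\R^d\times E$ as a function on $\R^d$ with values in $\C^N$. The generator $A$ of $(X,J)$ then satisfies $A(e^{\a\cdot x}\bv)=e^{\a\cdot x}F(\a)\bv$. We write $\|x\|=\sum_k|x_k|$, and $\1$ for the vector of ones.

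Throughout, $D\ne\R^d$ is a nonempty closed convex set that $X$ cannot leave by a jump: $D+\zeta\subset D$ for every possible jump $\zeta$. A vector $a\neq0$ is a \emph{normal} if $c_a=\sup_{x\in D}a\cdot x<\infty$. In that case $a\cdot X$ has no positive jumps. Hence for $\theta\in\R^d$ the function $z\mapsto F(\iu\theta+za)$ is analytic for $\Re z>0$ and continuous for $\Re z\ge0$. We fix a set $\mathcal N$ of normals such that
\[
D=\bigcap_{a\in\mathcal N}\{x:a\cdot x\le c_a\}.
\]
For a box, $\mathcal N$ consists of the outer unit normals of the faces.

\subsection{First Passage Process}
Fix $q\ge0$ and $a\in\mathcal N$, and put $\tau_y=\inf\{t\ge0:a\cdot X(t)>y\}$ for $y\ge0$. Let $E_+$ be the set of states $i$ for which the paths of $a\cdot X_i$ are not nonincreasing. As in \cite[Sec.\ 1.2]{DIKM}, on $\{\tau_y<\infty\}$ we have $a\cdot X(\tau_y)=y$ and $J(\tau_y)\in E_+$, and $\tau_0=0$ when $J(0)\in E_+$. The strong Markov property and right-continuity in $y$ therefore give
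\begin{equation}\label{eq:Lambda}
\e\big[e^{-q\tau_y+\iu\theta\cdot X(\tau_y)};\tau_y<\infty,J(\tau_y)\big]=\Pi(\theta)e^{\Lambda(\theta)y},\qquad\theta\in\R^d.
\end{equation}
Here $\Lambda(\theta)$ is indexed by $E_+\times E_+$, and $\Pi(\theta)$ is an $E\times E_+$ matrix whose rows in $E_+$ form the identity. If $E_+$ is empty, then $\tau_y=\infty$.

\subsection{Reflected Process}
In reflection problems $D=\{x:0\le x_k\le b_k,\ k=1,\ldots,d\}$, where $b_k\in(0,\infty]$. The jumps of $X$ are thus nonnegative and occur only in coordinates with $b_k=\infty$. Each closed face $f$ has an inner unit normal $\bn_f$ and a direction of reflection $\br_f$. The reflected process started at $x\in D$ is
\begin{equation}\label{eq:SP}
W(t)=x+X(t)+\sum_f\br_fL_f(t)\in D,
\end{equation}
where the regulator $L_f$ is continuous and nondecreasing, starts at $0$, and increases only when $W\in f$. We assume that for some $\rho<1$
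\begin{equation}\label{eq:dom}
\bn_f\cdot\br_f=1,\qquad\|\br_f-\bn_f\|\le\rho\qquad\text{for all }f,
\end{equation}
and that at least one of the following holds.
\begin{itemize}
\item[(C1)] $\br_f-\bn_f\le0$ on the faces $x_k=0$, and $\br_f=\bn_f$ on the faces $x_k=b_k$.
\item[(C2)] Every $X_i$ has a nonsingular Gaussian part.
\end{itemize}
Case (C1) is the general open fluid network in which overflow is lost. Indeed, if the routing matrix $P$ has spectral radius below $1$, take $w>0$ with $Pw<w$. Rescaling $x_k$ by $w_k$ and normalizing the directions gives \eqref{eq:dom}. Case (C2) also allows rerouted overflow and entries of either sign.

A point $(x,i)\in f\times E$ is \emph{regular for $f$} if, starting from it, $L_f(t)>0$ for all $t>0$ a.s. A family $\nu=(\nu_f)$ of finite complex measures is \emph{admissible} if each $\nu_f$ is carried by the points regular for $f$. For $d=1$ this is the familiar requirement that the unknown constant vanishes in the states where $X$ cannot move towards the barrier. Under (C2) all points of $f\times E$ are regular for $f$, see Lemma~\ref{lem:regular}. We put
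\[
S_\nu(h)=\sum_f\int\br_f\cdot\nabla h\,\D\nu_f .
\]

\section{Preliminaries}
\subsection{Jordan chains}
Vectors $\bv_0\ne0,\bv_1,\ldots,\bv_{\ell-1}$ form a \emph{Jordan chain} of a matrix function $M(z)$ at $\lambda$ if
\begin{equation}\label{eq:chain}
\sum_{m=0}^j\frac1{m!}M^{(m)}(\lambda)\bv_{j-m}=0,\qquad j=0,\ldots,\ell-1.
\end{equation}
For analytic $M$ this says that $M(z)\bv(z)=O((z-\lambda)^\ell)$, where $\bv(z)=\sum_m\bv_m(z-\lambda)^m$.

\begin{definition}
Fix $q\ge0$. Let $a\in\mathcal N$ and $\theta\in\R^d$, and let $\bv_0,\ldots,\bv_{\ell-1}$ be a Jordan chain of $M(z)=F(\iu\theta+za)-q\matI$ at $\lambda$, where $\Re\lambda\ge0$. If $\Re\lambda=0$ and $D$ is unbounded, we allow only $\ell=1$. Then
\begin{equation}\label{eq:h}
h(x)=e^{(\iu\theta+\lambda a)\cdot x}\sum_{m=0}^{\ell-1}\frac{(a\cdot x)^m}{m!}\,\bv_{\ell-1-m}
\end{equation}
is called a \emph{Jordan function}.
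\end{definition}
If $D$ is bounded, then $X$ is continuous and $F$ is a polynomial, so chains make sense at every $\lambda$. The function \eqref{eq:h} is the Taylor coefficient of order $\ell-1$ at $\lambda$ of $e^{(\iu\theta+za)\cdot x}\bv(z)$. Hence $(A-q)h=0$. For arbitrary vectors in \eqref{eq:h}, $(A-q)h(0)$ is the left side of \eqref{eq:chain} with $j=\ell-1$. A Jordan function and its derivatives are bounded within any fixed distance of $D$. Its translates are linear combinations of the Jordan functions of the initial segments of its chain.

\begin{definition}
A \emph{source} is a functional $S(h)=\int h\,\D\xi_0+\sum_k\int\partial_kh\,\D\xi_k$, where $\xi_0,\ldots,\xi_d$ are finite complex measures on $D\times E$. It satisfies the \emph{Jordan equations} if $S(h)=0$ for all Jordan functions $h$.
\end{definition}
Define the row vector $\hat S(\a)$ by $\hat S(\a)\bv=S(e^{\a\cdot x}\bv)$, and use the same notation for measures and distributions. The Jordan equations then read
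\[
\sum_{m=0}^{\ell-1}\frac1{m!}\,\frac{\D^m}{\D z^m}\hat S(\iu\theta+za)\Big|_{z=\lambda}\bv_{\ell-1-m}=0.
\]
Note that $\hat S_\nu(\a)$ is the sum over the faces in \eqref{eq:bar}.

\subsection{Potentials and smoothing}
Let
\[
Ug(x,i)=\e_i\int_0^\infty e^{-qt}g(x+X(t),J(t))\,\D t .
\]
We use $U$ when $q>0$, and when $q=0$ and $\1\cdot\kappa<0$. In the first case $\T$ denotes the class $C_b^\infty$ of smooth functions with bounded derivatives of all orders $\ge0$. In the second case $\T$ consists of the smooth functions all of whose derivatives $g$, of order $\ge0$, satisfy
\[
\sum_{n\in\mathbb Z}\sup_{\Sigma_n}|g|<\infty,\qquad\Sigma_n=\{x:n\le\1\cdot x\le n+1\}\times E.
\]

\begin{lemma}\label{lem:U}
The operator $A$ maps $\T$ into $\T$. The operator $U$ maps $\T$ into $C_b^\infty$ and commutes with derivatives, and $U(q-A)h=h$ for $h\in\T$. If $q=0$, then
\begin{equation}\label{eq:slab}
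U1_{\Sigma_n}(x,i)\le C\,\p_i\big(\1\cdot x+\sup\nolimits_t\1\cdot X(t)\ge n\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $q=0$, and choose $t_0$ such that $\p_i(\1\cdot X(t)<-1\text{ for all }t\ge t_0)\ge1/2$ for every $i$. After a visit to $\Sigma_n$ the process leaves it for good within time $t_0$ with probability at least $1/2$. This gives \eqref{eq:slab} with $C=2t_0$. Thus in both cases $U|g|$ is bounded for each derivative $g$ of a function in $\T$, and we may differentiate under the integral. A translation changes $\sum_n\sup_{\Sigma_n}|g|$ by at most a factor $2$, so the L\'evy--Khintchine form of $A$ shows that $A\T\subset\T$. The identity follows from Dynkin's formula as $t\to\infty$.
\end{proof}

Let $\eta_\eps$ be a smooth probability density supported in $\{\|\zeta\|\le\eps/2\}$, and write $(u*\eta_\eps)(x)=\int u(x+\zeta)\eta_\eps(\zeta)\D\zeta$.

\begin{lemma}\label{lem:smooth}
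Let $u$ be bounded and Borel, $g$ bounded and continuous, and $\gamma>0$. Put $\sigma=t\wedge\inf\{s:\|X(s)\|>\eps/8\}$. Suppose that
\[
u(x,i)=\e_i\Big[\int_0^\sigma e^{-\gamma s}g(x+X(s),J(s))\D s+e^{-\gamma\sigma}u(x+X(\sigma),J(\sigma))\Big]
\]
for all $t$, all $i$, and all $x$ within distance $3\eps/4$ of $D$. Then $(\gamma-A)(u*\eta_\eps)=g*\eta_\eps$ within distance $\eps/4$ of $D$.
\end{lemma}
\begin{proof}
Since $\sigma$ does not depend on $x$, the same identity holds there for $u*\eta_\eps\in C_b^\infty$ and $g*\eta_\eps$. Compare it with Dynkin's formula, divide by $t$, and let $t\downarrow0$.
\end{proof}

\subsection{The reflection map}
Let $I$ be a set of faces, no two of them opposite, and let $y_f$ be the distance from $x$ to $f$. As long as $W$ meets no face outside $I$, problem \eqref{eq:SP} is equivalent to
\begin{equation}\label{eq:local}
L_f(t)=\sup_{s\le t}\Big(-y_f-\bn_f\cdot X(s)-\sum_{f'\in I\setminus\{f\}}\bn_f\cdot\br_{f'}L_{f'}(s)\Big)^+,\qquad f\in I.
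\end{equation}
As in \cite{HR}, the right side is a contraction, with constant $\rho$ in the norm $\sum_f\sup|L_f|$. It preserves continuity because $\bn_f\cdot X$ has no negative jumps. So \eqref{eq:local} has a unique solution, which is Lipschitz in $X$, and Lipschitz in $(y_f)$ with constant $1/(1-\rho)$.

To solve \eqref{eq:SP}, let $I$ contain the nearest face of each coordinate, and restart when an omitted face is reached. Between restarts some coordinate moves by at least $b_k/2$, so by the Lipschitz property they do not accumulate. Any compact time interval is a finite union of intervals on each of which $W$ keeps away from the faces outside some such $I$. Hence $(W,L)$ depends continuously, uniformly on compacts, on $x$, on $X$ and on the positions of the faces. We call this \emph{continuity of the reflection map}.

The pair $(W,J)$ is strong Markov. If $h$ is smooth, and bounded near $D$ together with its derivatives, then by It\^o's formula
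\begin{equation}\label{eq:mart}
h(W(t),J(t))-\int_0^tAh(W,J)\,\D s-\sum_f\int_0^t\br_f\cdot\nabla h(W,J)\,\D L_f
\end{equation}
is a martingale. Take $h(x)=\sum_kh_k(x_k)$ with $|h_k'|\le1$, $h_k'(0)=1$, and $h_k'(b_k)=-1$ if $b_k<\infty$. Then $\br_f\cdot\nabla h\ge1-\rho$ on $f$, so $\e L_f(t)\le C(1+t)$ uniformly in the initial state.

\begin{lemma}\label{lem:regular}
\textup{(i)} Whether $(x,i)$ is regular for $f$ depends only on $i$ and on the set of faces containing $x$. If it is not regular, then a.s.\ $L_f$ vanishes on an initial interval.

\textup{(ii)} A.s., $\D L_f$ is carried by the times at which $(W,J)$ is regular for $f$.

\textup{(iii)} Under \textup{(C2)} every point of $f\times E$ is regular for $f$.
\end{lemma}
\begin{proof}
Part (i) follows from Blumenthal's zero-one law and from \eqref{eq:local}, with $I$ the set of faces containing $x$. For (ii), note that $L_f$ increases immediately after the stopping time $\inf\{t:L_f(t)>s\}$. By the strong Markov property the state at that time is a.s.\ regular for $f$. Now integrate over $s$.

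For (iii), use \eqref{eq:local} with the same $I$, so that all $y_{f'}=0$ and the system is scale invariant. As $t\downarrow0$, the process $t^{-1/2}X(t\,\cdot)$ converges weakly to a nondegenerate Brownian motion. The input $s\mapsto-s\br_f$ gives $L_f(1)=1$, and all nearby inputs give $L_f(1)>0$. Hence $\liminf_{t\downarrow0}\p_i(L_f(t)>0)>0$, and (i) applies.
\end{proof}

\section{Jordan Chains and the First Passage Law}
Here $D$ is a general convex set as in Section 1.1. For $x\in D$ let $\tau(x)=\inf\{t\ge0:x+X(t)\notin D\}$. We call $(x,i)$ an \emph{exit point} if $\p_i(\tau(x)=0)=1$.

\begin{theorem}\label{thm:exit}
Let $q>0$, $(x_0,i_0)\in D\times E$ and $\tau=\tau(x_0)$. Exactly one finite complex measure $\nu$ on the set of exit points satisfies
\begin{equation}\label{eq:wald}
\int h\,\D\nu=h(x_0,i_0)\qquad\text{for all Jordan functions }h.
\end{equation}
It is $\nu=\e_{i_0}[e^{-q\tau};\tau<\infty,(x_0+X(\tau),J(\tau))\in\cdot\,]$.
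\end{theorem}

For a half-line and for an interval this is the uniqueness underlying Sections 3 and 7 of \cite{DIKM}. We first express the first passage process through Jordan functions. No zeros have to be counted for this.

\begin{lemma}\label{lem:Lambda}
For $q\ge0$, $a\in\mathcal N$, $\theta\in\R^d$ and $\bw\in\C^{E_+}$, the function
\[h_{\bw}(x)=e^{\iu\theta\cdot x}\,\Pi(\theta)e^{-\Lambda(\theta)\,a\cdot x}\,\bw
\]
is a linear combination of Jordan functions.
\end{lemma}
\begin{proof}
By \eqref{eq:Lambda}, $e^{\Lambda(\theta)y}$ is bounded for $y\ge0$. So $h_{\bw}$ and its derivatives are bounded on every half-space $\{a\cdot x\le c\}$. Again by \eqref{eq:Lambda},
\[
h_{\bw}(x,i)=\e_i\big[e^{-q\tau_y}h_{\bw}(x+X(\tau_y),J(\tau_y));\tau_y<\infty\big],\qquad y\ge0 .
\]
By the Markov property, $\tau_y$ may be replaced by $t\wedge\tau_y$. Dynkin's formula with $y=1$ and $t\downarrow0$ now gives $(A-q)h_{\bw}=0$.

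Let $\bw_0,\ldots,\bw_{\ell-1}$ be an ordinary Jordan chain of the matrix $-\Lambda(\theta)$, with eigenvalue $\lambda$. The boundedness of $e^{\Lambda(\theta)y}$ forces $\Re\lambda\ge0$, and $\ell=1$ if $\Re\lambda=0$. Put $\bv_j=\Pi(\theta)\bw_j$, so that $\bv_0\neq0$. Then $h_{\bw_j}$ has the form \eqref{eq:h} with the vectors $\bv_0,\ldots,\bv_j$, and the equations $(A-q)h_{\bw_j}(0)=0$ are exactly \eqref{eq:chain}. So each $h_{\bw_j}$ is a Jordan function. Such vectors $\bw_j$ span $\C^{E_+}$.
\end{proof}

The next result builds a solution inside $D$ from the Jordan equations.

\begin{proposition}\label{prop:support}
Let $q>0$, or let $q=0$ and $\1\cdot\kappa<0$. Suppose that a source $S$ satisfies the Jordan equations, and put $\mu(g)=S(Ug)$ for $g\in\T$. Then
\begin{equation}\label{eq:mu}
\mu((q-A)h)=S(h),\qquad h\in\T,
\end{equation}
and $\mu(g)=0$ whenever $g\in\T$ vanishes in a neighbourhood of $D$.
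\end{proposition}
\begin{proof}
Equation \eqref{eq:mu} follows from Lemma~\ref{lem:U}. Fix $a\in\mathcal N$ and $g\in C_c^\infty$ with support in $\{a\cdot x>c_a\}$. Choose $c>c_a$ such that the support lies in $\{a\cdot x>c\}$. For small $\eps$, the functional $h\mapsto S(h*\eta_\eps)$ is integration against a finite measure $\xi$ carried by $\{a\cdot x<c\}$. This measure annihilates the Jordan functions, by the remark on their translates in Section 2.1.

Sweep $\xi$ onto the hyperplane $\{a\cdot x=c\}$. That is, with $\tau=\tau_{c-a\cdot x}$, put
\[
\tilde\xi=\sum_i\int\xi(\D x,i)\,\e_i\big[e^{-q\tau};\tau<\infty,(x+X(\tau),J(\tau))\in\cdot\,\big].
\]
By \eqref{eq:Lambda}, the Fourier transform of $\tilde\xi$ at $\theta$ has the entries $\int h_{\bw}\D\xi$, where $\bw$ runs through the columns of $e^{\Lambda(\theta)c}$. These vanish by Lemma~\ref{lem:Lambda}, so $\tilde\xi=0$. The process does not meet the support of $g$ before $\tau$. Hence, by the strong Markov property,
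\[
S((Ug)*\eta_\eps)=\int Ug\,\D\xi=\int Ug\,\D\tilde\xi=0 .
\]
Letting $\eps\downarrow0$ gives $\mu(g)=0$.

The half-spaces $\{a\cdot x>c_a\}$ cover the complement of $D$. By a partition of unity, $\mu(g)=0$ for every $g\in C_c^\infty$ with support outside $D$. Finally, for $g\in\T$ and $\omega\in C_c^\infty(\R^d)$ with $\omega(0)=1$, dominated convergence gives
\begin{equation}\label{eq:cut}
\mu(g)=\lim_{n\to\infty}\mu\big(g\,\omega(\cdot/n)\big),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
The process does not jump out of $D$, so it lies in $D$ up to and including time $\tau$. By the strong Markov property it is then at an exit point. Optional sampling shows that the stated measure satisfies \eqref{eq:wald}.

Conversely, let $\nu$ satisfy \eqref{eq:wald}, and put $S(h)=h(x_0,i_0)-\int h\,\D\nu$. Fix a bounded continuous $g$. Let $\tau^\eps(x)$ be the exit time of $x+X$ from the closed $\eps$-neighbourhood of $D$, and put
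\[
u^\eps(x,i)=\e_i\big[e^{-q\tau^\eps(x)}g(x+X(\tau^\eps(x)),J(\tau^\eps(x)))\big],\qquad h^\eps=u^\eps*\eta_\eps .
\]
By Lemma~\ref{lem:smooth}, $(q-A)h^\eps$ vanishes near $D$. So $S(h^\eps)=0$ by Proposition~\ref{prop:support}. For $x\in D$ and $\|\zeta\|\le\eps/2$ we have $\tau(x)\le\tau^\eps(x+\zeta)\le\tau^{2\eps}(x)$, and $\tau^{2\eps}(x)\downarrow\tau(x)$ as $\eps\downarrow0$. By right-continuity of the paths, $h^\eps\to u^0$ pointwise and boundedly on $D\times E$. Since $u^0=g$ at exit points, we obtain $\int g\,\D\nu=u^0(x_0,i_0)$.
\end{proof}

\section{The Technique}
From now on $D$ is a box and the assumptions of Section 1.3 hold. Each uniqueness proof below has four steps:
\begin{itemize}
\item deduce from the Jordan equations that the boundary terms have an interior companion $\mu$ supported in $D$;
\item test $\mu$ against the smoothed resolvent of the process reflected in a slightly larger box;
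\item show that the boundary terms disappear as that box shrinks to $D$, which identifies $\mu$;
\item recover the boundary measures from $\mu$.
\end{itemize}
The third step rests on the following pathwise estimate.

\begin{lemma}\label{lem:contract}
Let $(W,L)$ and $(W',L')$ solve \eqref{eq:SP} in the same box and with the same input. Put $Z=W-W'$ and $K_f=L_f-L'_f$. Then
\begin{equation}\label{eq:contract}
\|Z(t)\|+(1-\rho)\sum_f\int_s^t|\D K_f|\le\|Z(s)\|,\qquad s\le t.
\end{equation}
Moreover, let $\mathcal K$ be a set of coordinates. Suppose that $[0,t]$ contains $n$ non-overlapping intervals such that in each of them, for every $k\in\mathcal K$, some face of coordinate $k$ is visited by both solutions. Then for some $s\le t$
\begin{equation}\label{eq:forget}
\sum_{k\in\mathcal K}|Z_k(s)|\le\frac{2\|Z(0)\|}{(1-\rho)n}.
\end{equation}
\end{lemma}
\begin{proof}
The function $Z$ is continuous and of finite variation, so $\D Z_k$ vanishes on $\{Z_k=0\}$. Hence $\D\|Z\|=\omega\cdot\D Z$ for any Borel $\omega$ with $|\omega_k|\le1$ and $\omega_k=\operatorname{sgn}Z_k$ on $\{Z_k\ne0\}$. We claim that $\omega$ can be chosen so that
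\[
\omega\cdot\bn_f\,\D K_f=-|\D K_f|\qquad\text{for all }f.
\]
Let $f$ be a face of coordinate $k$. The positive part of $\D K_f$ is carried by $\{W\in f\}$, where $\bn_f\cdot Z\le0$. The negative part is carried by $\{W'\in f\}$, where $\bn_f\cdot Z\ge0$. So the claim holds on $\{Z_k\ne0\}$. On $\{Z_k=0\}$, the measures $|\D K_f|$ of the two faces of coordinate $k$ live on disjoint sets, and we are free to choose $\omega_k$. This proves the claim. By \eqref{eq:dom},
\[
\D\|Z\|=\sum_f\omega\cdot\br_f\,\D K_f\le-(1-\rho)\sum_f|\D K_f|,
\]
which is \eqref{eq:contract}.

It follows that the total variation of $Z$ is at most $2\|Z(0)\|/(1-\rho)$. One of the $n$ intervals carries at most a fraction $1/n$ of it. In that interval each $Z_k$ with $k\in\mathcal K$ takes a value $\le0$ and a value $\ge0$, and so has a zero. This gives \eqref{eq:forget}.
\end{proof}

Put $\beta=1+2d/(1-\rho)$ and
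\[
D^\eps=\{x:-\eps\le x_k\le b_k+\beta\eps\text{ for all }k\}.
\]
Let $(W^\eps,L^\eps)$ be the process reflected in $D^\eps$ with the same directions. For $g\in C_c^\infty$, $\gamma>0$ and $x\in D^\eps$ define
\[
u^\eps_\gamma(x,i)=\e_i\int_0^\infty e^{-\gamma t}g(W^\eps(t),J(t))\,\D t,\qquad W^\eps(0)=x .
\]
Extend $u^\eps_\gamma$ to $\R^d$ through the coordinatewise projection onto $D^\eps$, and put $h^\eps_\gamma=u^\eps_\gamma*\eta_\eps$.

\begin{lemma}\label{lem:test}
For fixed $g$ and $\gamma$ the following hold.

\textup{(i)} $(\gamma-A)h^\eps_\gamma=g*\eta_\eps$ in a neighbourhood of $D$.

\textup{(ii)} $h^\eps_\gamma\to u^0_\gamma$ pointwise and boundedly as $\eps\downarrow0$.

\textup{(iii)} $S_\nu(h^\eps_\gamma)\to0$ as $\eps\downarrow0$, for every admissible $\nu$.
\end{lemma}
\begin{proof}
Part (i) follows from the strong Markov property and Lemma~\ref{lem:smooth}. Part (ii) follows from the continuity of the reflection map.

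By \eqref{eq:contract}, $u^\eps_\gamma$ is Lipschitz uniformly in $\eps$. So for (iii) it suffices to prove that $\br_f\cdot\nabla h^\eps_\gamma(x,i)\to0$ when $(x,i)$ is regular for $f$. This derivative is a limit of averages of the quotients
\[
\frac{u^\eps_\gamma(x+\zeta+\delta\br_f,i)-u^\eps_\gamma(x+\zeta,i)}{\delta},\qquad\|\zeta\|\le\eps/2,\quad0<\delta\le\eps/4 .
\]
Take any sequence of such triples $(\eps,\zeta,\delta)$ with $\eps\to0$. Let $Z^\eps$ be the difference of the solutions in $D^\eps$ started at $x+\zeta+\delta\br_f$ and at $x+\zeta$. We have $\|Z^\eps\|\le2\delta$. By dominated convergence it is enough to show that a.s.
\begin{equation}\label{eq:goal}
\|Z^\eps(t)\|/\delta\to0\qquad\text{for every }t>0 .
\end{equation}

Let $(W,L)$ be the solution in $D$ started at $x$. Let $I$ be the set of faces containing $x$, and $I_0\subset I$ the set of those for which $(x,i)$ is regular; thus $f\in I_0$. Fix a typical path. Since $\|Z^\eps\|$ is nonincreasing, we may take $t$ so small that on $[0,t]$ the path $W$ keeps away from the faces outside $I$, and $L_{f'}=0$ for $f'\in I\setminus I_0$. For small $\eps$ both perturbed solutions then satisfy \eqref{eq:local} on $[0,t]$, with this $I$.

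We claim that their regulators outside $I_0$ vanish on $[0,t]$. Under (C2) we have $I_0=I$ and there is nothing to prove. Under (C1) we show that $L^\eps_{f'}\le L_{f'}$ for all $f'\in I$. The equations \eqref{eq:local} for the lower faces form a closed system, whose right side increases with $L$ and decreases with $y$. For these faces $y_{f'}=0$ and $0\le y^\eps_{f'}\le2\eps$. So $L^\eps_{f'}\le L_{f'}$ for the lower faces, and the differences add up to at most $2d\eps/(1-\rho)$. For an upper face, $y^\eps_{f'}\ge(\beta-1)\eps=2d\eps/(1-\rho)$. This outweighs the change in the lower regulators, so \eqref{eq:local} gives $L^\eps_{f'}\le L_{f'}$ again.

Since $Z^\eps(0)=\delta\br_f$, the claim shows that $Z^\eps(s)=\sum_{f'\in I_0}c_{f'}(s)\br_{f'}$ for $s\le t$. Let $\mathcal K$ be the set of coordinates of the faces in $I_0$. By \eqref{eq:dom},
\begin{equation}\label{eq:span}
\sum_{k\in\mathcal K}|Z^\eps_k(s)|\ge(1-\rho)\sum_{f'\in I_0}|c_{f'}(s)|\ge\frac{1-\rho}2\|Z^\eps(s)\|.
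\end{equation}
The regulators $L_{f'}$, $f'\in I_0$, are continuous, vanish at $0$ and are positive afterwards. So for every $n$ there are $n$ non-overlapping intervals in $[0,t]$ on each of which all of them increase. By continuity of the reflection map, the same holds for both perturbed solutions once $\eps$ is small. Now \eqref{eq:contract}, \eqref{eq:forget} and \eqref{eq:span} yield
\[
\limsup\|Z^\eps(t)\|/\delta\le\frac8{(1-\rho)^2n}.
\]
As $n$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $\nu$ is admissible and $S_\nu(h)=0$ for all $h\in C_c^\infty$, then $\nu=0$.
\end{lemma}
\begin{proof}
Fix a face $f'$, and let $y(x)$ be the affine function that vanishes on $f'$ and has gradient $\bn_{f'}$. Take $g\in C_c^\infty$, and $\omega\in C_c^\infty(\R)$ with $\omega'(0)=1$. On $D$, the gradients of $g\,\omega(ny)/n$ converge boundedly to $g\bn_{f'}1_{f'}$ as $n\to\infty$. Hence the measure $\sum_f(\bn_{f'}\cdot\br_f)\nu_f$ vanishes on $f'\times E$.

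Now restrict all measures to the points that lie on exactly the faces of a given set $I$. There $\sum_{f\in I}(\bn_{f'}\cdot\br_f)\nu_f=0$ for all $f'\in I$. By \eqref{eq:dom} the matrix of this system is strictly diagonally dominant, so the restrictions vanish.
\end{proof}

As a first application we treat the time-dependent problem. It needs no stability condition, and finite and infinite buffers may be mixed.

\begin{theorem}\label{thm:transient}
Let $q>0$ and start $(W,J)$ at $(x_0,i_0)$. Exactly one admissible $\nu$ satisfies
\[
h(x_0,i_0)+S_\nu(h)=0\qquad\text{for all Jordan functions }h.
\]
It is $\nu^*_f=\e\int_0^\infty e^{-qt}1\{(W(t),J(t))\in\cdot\,\}\,\D L_f(t)$.
\end{theorem}
\begin{proof}
Let $\mu^*(g)=\e\int_0^\infty e^{-qt}g(W,J)\,\D t$. The family $\nu^*$ is admissible by Lemma~\ref{lem:regular}, and \eqref{eq:mart} gives
\[
h(x_0,i_0)+S_{\nu^*}(h)=\mu^*((q-A)h).
\]
So $\nu^*$ is a solution. If $\nu$ is any solution, apply Proposition~\ref{prop:support} to $S(h)=h(x_0,i_0)+S_\nu(h)$. Lemma~\ref{lem:test} with $\gamma=q$ gives
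\[
\mu(g*\eta_\eps)=S(h^\eps_q)\to u^0_q(x_0,i_0)=\mu^*(g),\qquad g\in C_c^\infty .
\]
Thus $\mu=\mu^*$ on $C_c^\infty$, and on $\T$ by \eqref{eq:cut}. Then \eqref{eq:mu} gives $S_\nu=S_{\nu^*}$, and Lemma~\ref{lem:boundary} gives $\nu=\nu^*$.
\end{proof}

\section{One-sided Reflection: Infinite Buffers}
Let $D=[0,\infty)^d$, so that $X$ is spectrally positive, and let $R$ be the matrix with columns $\br_1,\ldots,\br_d$. We assume that $X$ has finite first moments, that
\[
R^{-1}\kappa<0,
\]
and that $(W,J)$ has a stationary distribution $\mu^*$. The last assumption follows from the others under (C1) \cite[Cor.\ 2.12]{KR}. For the stationary process put
\begin{equation}\label{eq:nustar}
\nu^*_f=\e\int_0^11\{(W(t),J(t))\in\cdot\,\}\,\D L_f(t).
\end{equation}
This family is admissible by Lemma~\ref{lem:regular}, and \eqref{eq:mart} gives
\begin{equation}\label{eq:true}
\mu^*(Ah)+S_{\nu^*}(h)=0.
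\end{equation}
From now on $q=0$.

\begin{theorem}\label{thm:main}
For admissible $\nu$, the source $S_\nu$ satisfies the Jordan equations if and only if $\nu$ is a multiple of $\nu^*$. The multiple is fixed by any one of the equations $\nu^*_k(D\times E)=-(R^{-1}\kappa)_k$. The stationary distribution is given by $\mu^*(g)=S_{\nu^*}(Ug)$, $g\in C_c^\infty$.
\end{theorem}

Note that only those zeros of $\det F(\a)$ are used at which all coordinates of $\a$, except possibly one, are purely imaginary.

We begin with two observations. First, for the stationary process $W(t)/t\to0$ in probability, so $L(t)/t\to-R^{-1}\kappa>0$ in probability. By the ergodic theorem this gives the stated masses. Together with \eqref{eq:contract} it also shows that, from every initial state,
\begin{equation}\label{eq:active}
\text{for each }k,\text{ a.s.\ }L_f(t)\to\infty\text{ for some face }f\text{ of coordinate }k.
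\end{equation}
Second, $\1\cdot\br_k\ge1-\rho>0$ for all $k$. Therefore $\1\cdot\kappa<0$, and Proposition~\ref{prop:support} is available.

The next lemma is stated so that it also covers Section 6.

\begin{lemma}\label{lem:gradient}
Let $D$ be the orthant or a bounded box. Assume \eqref{eq:active}, and let $\mu^*$ be a stationary distribution. For each $g\in C_c^\infty$ there are constants $C,c,\eps_0$ such that for $0<\eps\le\eps_0$ and $\gamma\le1$
\begin{equation}\label{eq:gradient}
\gamma|u^\eps_\gamma(x,i)|+\|\nabla h^\eps_\gamma(x,i)\|\le Ce^{-c\gamma\,\1\cdot x},\qquad x\in\R^d .
\end{equation}
Here $c>0$ for the orthant and $c=0$ for a bounded box. Moreover, $\gamma u^0_\gamma\to\mu^*(g)$ pointwise and boundedly as $\gamma\downarrow0$.
\end{lemma}
\begin{proof}
Let $B$ and $B'$ be the sets of points within distance $1$ and $2$, respectively, of the support of $g$. By \eqref{eq:contract} there is a constant $C_1$ such that the regulators of any solution in $D^\eps$ started in $B'$ differ by at most $C_1$, in total variation, from those of the solution in $D^\eps$ started at $0$.

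Fix $n\ge4/(1-\rho)$. For the solution started at $0$, consider the following event: $[0,t_0]$ contains $n$ non-overlapping intervals in each of which, for every $k$, some regulator of coordinate $k$ grows by more than $C_1$. By \eqref{eq:active} and the continuity of the reflection map, there are $t_0$ and $\eps_0$ such that this event has probability at least $1/2$, for all $J(0)$ and all $0\le\eps\le\eps_0$. On it, \eqref{eq:forget} applies with $\mathcal K=\{1,\ldots,d\}$ to any two solutions started in $B'$. Their difference therefore satisfies
\begin{equation}\label{eq:34}
\e_i\|Z(t_0)\|\le\tfrac34\|Z(0)\|.
\end{equation}

Now start two solutions at $x,x'\in D^\eps$ with $\|x-x'\|\le1$. Let $\sigma_0$ be the first time at which the first solution is in $B$, and $\sigma_{m+1}$ the first such time from $\sigma_m+t_0$ on. Outside the intervals $[\sigma_m,\sigma_m+t_0]$, the function $g$ vanishes along both solutions. By \eqref{eq:contract}, \eqref{eq:34} and the strong Markov property,
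\[
\e_i\big[e^{-\gamma\sigma_m}\|Z(\sigma_m)\|\big]\le(3/4)^m\|x-x'\|\,\e_ie^{-\gamma\sigma_0}.
\]
Summing over $m$, we get
\begin{equation}\label{eq:lip}
|u^\eps_\gamma(x,i)-u^\eps_\gamma(x',i)|\le C\|x-x'\|\,\e_ie^{-\gamma\sigma_0}.
\end{equation}
Also $\gamma|u^\eps_\gamma(x,i)|\le\sup|g|\,\e_ie^{-\gamma\sigma_0}$. This proves \eqref{eq:gradient} for a bounded box.

In the orthant, $\1\cdot W^\eps\ge\1\cdot x+\1\cdot X$. So $\sigma_0$ is at least the first passage time $\tau_y$ of $-\1\cdot X$ over the level $y=\1\cdot x-C_2$, for a suitable constant $C_2$, whenever $y>0$. The process $-\1\cdot X$ has no positive jumps. By the strong Markov property and Jensen's inequality,
\[
\e_ie^{-\gamma\tau_y}\le\big(\max\nolimits_j\e_je^{-\tau_1}\big)^{\gamma\lfloor y\rfloor},
\]
and the maximum is less than $1$. The projection onto $D^\eps$ is $1$-Lipschitz and does not decrease $\1\cdot x$. This proves \eqref{eq:gradient} for the orthant.

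Finally, apply the strong Markov property at the first visit of $J$ to state $1$, and use \eqref{eq:lip} with $\eps=0$. This shows that $\gamma u^0_\gamma(x,i)-\gamma u^0_\gamma(0,1)\to0$ pointwise and boundedly. Since $\mu^*(\gamma u^0_\gamma)=\mu^*(g)$, the last assertion follows.
\end{proof}
In particular, the stationary distribution is unique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:true}, $S_{\nu^*}$ satisfies the Jordan equations. Conversely, suppose that $S_\nu$ satisfies them, and let $\mu(g)=S_\nu(Ug)$.

\noindent\underline{Step 1}: Since $U$ commutes with derivatives,
\begin{equation}\label{eq:order}
\mu(h)=\sum_k\int\partial_kh\,\D\xi_k ,
\end{equation}
where $\xi_k=\sum_f(\br_f)_k\,\nu_fU$. The measures $\nu_f$ are finite and $\sup_t\1\cdot X(t)<\infty$ a.s. So by \eqref{eq:slab} the masses $|\xi_k|(\Sigma_n)$ are bounded, and tend to $0$ as $n\to+\infty$.

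\noindent\underline{Step 2}: Let $\chi$ be a smooth function of $\1\cdot x$ which equals $1$ for $\1\cdot x\ge-1$ and $0$ for $\1\cdot x\le-2$. Fix $g\in C_c^\infty$. The bound on $u^\eps_\gamma$ in \eqref{eq:gradient} shows that $\chi h^\eps_\gamma\in\T$. Jumps do not decrease $\1\cdot x$, so $A(\chi h^\eps_\gamma)=Ah^\eps_\gamma$ near $D$. Proposition~\ref{prop:support} and Lemma~\ref{lem:test}(i) give $\mu(g*\eta_\eps)=S_\nu(h^\eps_\gamma)+\gamma\mu(\chi h^\eps_\gamma)$, that is,
\begin{equation}\label{eq:three}
\mu(g*\eta_\eps)=S_\nu(h^\eps_\gamma)+\sum_k\int\gamma h^\eps_\gamma\,\partial_k\chi\,\D\xi_k+\sum_k\int\gamma\chi\,\partial_kh^\eps_\gamma\,\D\xi_k .
\end{equation}
Let first $\eps\downarrow0$ and then $\gamma\downarrow0$. The left side tends to $\mu(g)$. The first term on the right tends to $0$ by Lemma~\ref{lem:test}(iii). By Lemmas~\ref{lem:test}(ii) and~\ref{lem:gradient}, the second term tends to $c_0\mu^*(g)$, where $c_0=\sum_k\int\partial_k\chi\,\D\xi_k$ does not depend on $g$. By \eqref{eq:gradient}, the third term is bounded by
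\[
C\gamma\sum_k\sum_{n\ge-2}e^{-c\gamma n}|\xi_k|(\Sigma_n),
\]
which tends to $0$ by Step 1.

\noindent\underline{Step 3}: We have shown that $\mu=c_0\mu^*$ on $C_c^\infty$, and hence on $\T$ by \eqref{eq:cut}. Equations \eqref{eq:mu} and \eqref{eq:true} give $S_\nu=c_0S_{\nu^*}$, and Lemma~\ref{lem:boundary} gives $\nu=c_0\nu^*$. For $\nu=\nu^*\neq0$ we must have $c_0=1$, which is the formula for $\mu^*$.
\end{proof}

\section{Two-sided Reflection of MMBM: Finite Buffers}
Let all $b_k$ be finite. Then $X$ is an MMBM and $F(\a)=Q+\diag(\psi_i(\a))$ is a matrix polynomial. The drift $\kappa$ is arbitrary. By \eqref{eq:contract}, $(W,J)$ is a Feller process on a compact set, so it has a stationary distribution $\mu^*$. Define $\nu^*$ by \eqref{eq:nustar}; then \eqref{eq:true} holds.

We assume \eqref{eq:active}, which excludes, for instance, a station whose content never changes. Under (C2) it holds automatically. Indeed, for a solution started on $f$ the input $s\mapsto-Ks\br_f$ gives $L_f(1)=K$. For large $K$, continuity of the reflection map and \eqref{eq:contract} then show that $L_f(1)\ge1$ with a probability bounded below over all initial states.

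\begin{theorem}\label{thm:two}
For admissible $\nu$, the source $S_\nu$ satisfies the Jordan equations if and only if $\nu$ is a multiple of $\nu^*$. The transform of the stationary distribution is the entire function $\hat\mu^*(\a)=-\hat S_{\nu^*}(\a)F(\a)^{-1}$, and the multiple is fixed by $\hat\mu^*(0)\1=1$.
\end{theorem}

When $\kappa=0$ the potential $U$ may be infinite, so we need a substitute for Proposition~\ref{prop:support}. By \eqref{eq:active}, some $\psi_i$ is not identically zero. If $\psi_i(\iu\theta)\ne0$, then $F(\iu\theta)$ is irreducibly diagonally dominant and hence invertible. So $p=\det F$ is a nonzero polynomial.

\begin{lemma}\label{lem:division}
If $S_\nu$ satisfies the Jordan equations, then there is a distribution $\mu$, supported in $D\times E$, such that $\mu(Ah)+S_\nu(h)=0$ for all smooth $h$. For $h$ supported in a small enough neighbourhood of $D$ it has the form \eqref{eq:order}, with finite measures $\xi_k$.
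\end{lemma}
\begin{proof}
We first show that $\hat S_\nu F^{-1}$ is entire. Consider a line $\a=\iu\theta+za$, $a\in\mathcal N$, on which $p$ is not identically zero. Suppose that $F^{-1}\bw$ has a pole of order $\ell$ at $z=\lambda$, where $\Re\lambda\ge0$. Then the first $\ell$ Taylor coefficients of $\bv(z)=(z-\lambda)^\ell F^{-1}\bw$ form a Jordan chain. The Jordan equations give $\hat S_\nu\bv(z)=O((z-\lambda)^\ell)$, so $\hat S_\nu F^{-1}\bw$ has no pole at $\lambda$. Since $-a\in\mathcal N$ as well, $\hat S_\nu F^{-1}$ has no pole anywhere on the line.

Fix $k$, and let $p_k$ be the leading coefficient of $p$ as a polynomial in $\a_k$. It is a polynomial in the other variables. The integrals $\oint\a_k^m\hat S_\nu F^{-1}\D\a_k$, $m\ge0$, taken around all zeros of $p$, are holomorphic on the connected set $\{p_k\ne0\}\subset\C^{d-1}$. They vanish at its purely imaginary points, and so vanish identically. Therefore $\hat S_\nu F^{-1}$ is holomorphic wherever $p_k\ne0$.

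The polar set of $\hat S_\nu F^{-1}$ is a union of zero sets of irreducible factors of $p$. By the above, each such factor divides $p_k$, and so does not depend on $\a_k$. This holds for every $k$, so the polar set is empty.

We now use the following division theorem \cite[Thm.\ 7.3.2]{Ho}. If the transform of a compactly supported distribution, divided by a nonzero polynomial, is entire, then the quotient is the transform of a compactly supported distribution whose support has the same convex hull. Apply it to the entries of $-\hat S_\nu\operatorname{adj}F$ and the polynomial $p$. We obtain $\mu$, supported in $D\times E$, with $\hat\mu F=-\hat S_\nu$. This is the required equation.

It remains to prove \eqref{eq:order}. Let $\Delta=\diag(\bs\pi)$, and let $(\tilde X,\tilde J)$ be the time-reversed MMBM, whose exponent is $\tilde F=\Delta^{-1}F'\Delta$; the prime denotes transposition. Let $\sigma$ be the first time at which $\|\tilde X\|=K$, where $K$ exceeds the diameter of $D$. Some $X_i$ is nontrivial, so $\sigma$ has finite mean. By Dynkin's formula,
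\[
\Big(\int_0^\infty\e\big[e^{\a\cdot\tilde X(t)};t<\sigma,\tilde J(t)\big]\D t\Big)\tilde F(\a)=\e\big[e^{\a\cdot\tilde X(\sigma)};\tilde J(\sigma)\big]-\matI .
\]
Transposing and conjugating by $\Delta$ gives $FV=H-\matI$. Here the entries of $V$ and $H$ are transforms of finite measures with compact support, and those belonging to $H$ are carried by $\{\|x\|=K\}$. Consequently
\[
\hat\mu=\hat\mu H+\hat S_\nu V .
\]
The first term is the transform of a distribution supported in $D+\{\|x\|=K\}$, which is at a positive distance from $D$. The second is the transform of a functional of the form \eqref{eq:order} with finite measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:true}, $S_{\nu^*}$ satisfies the Jordan equations and $\hat\mu^*F=-\hat S_{\nu^*}$. Conversely, let $S_\nu$ satisfy them and take $\mu$ from Lemma~\ref{lem:division}. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $D$ and have its support in the neighbourhood given by that lemma. Then \eqref{eq:three} holds again. The $\xi_k$ are finite, so its last term is $O(\gamma)$ by \eqref{eq:gradient}. The other terms behave as before, and $\mu=c_0\mu^*$. Hence $S_\nu=c_0S_{\nu^*}$, and Lemma~\ref{lem:boundary} applies.
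\end{proof}

The theorem expresses the normalized idleness and overflow measures through the zeros of $\det F$ alone.

\begin{corollary}
Assume \textup{(C2)}, and let $g_f$ be real continuous functions on $f\times E$. Then
\[
\frac{\sum_f\int g_f\,\D\nu^*_f}{\sum_f\nu^*_f(f\times E)}=\inf_h\max_f\max_{f\times E}\,(g_f-\br_f\cdot\nabla h)=\sup_h\min_f\min_{f\times E}\,(g_f-\br_f\cdot\nabla h),
\]
where $h$ runs through the real parts of finite linear combinations of Jordan functions.
\end{corollary}
\begin{proof}
Call the left side $m$. Integration against $\nu^*$ shows that $m$ lies between the minimum and the maximum for each $h$. Under (C2) all measures on the faces are admissible. So by Theorem~\ref{thm:two} and the Hahn--Banach theorem, the families $(\br_f\cdot\nabla h)_f$ of Jordan functions span a dense subspace of the kernel of $\nu^*$ in $\prod_fC(f\times E)$. The family $(g_f-m)_f$ belongs to this kernel.
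\end{proof}
Thus any finite set of Jordan chains gives an upper and a lower bound, and these bounds can be made arbitrarily close.

\section{Signed Solutions of the Martingale Equation}
\begin{corollary}\label{cor:bar}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:two}, let $\mu$ be a finite complex measure on $D\times E$ and let $\nu$ be admissible. If \eqref{eq:bar} holds for all $\a\in\iu\R^d$, then $(\mu,\nu)$ is a multiple of $(\mu^*,\nu^*)$.
\end{corollary}
\begin{proof}
By analytic continuation, $\hat\mu F+\hat S_\nu=0$ at $\a=\iu\theta+za$ for all $\Re z\ge0$, and for all $z$ if $D$ is bounded. Multiplying by the polynomial $\bv(z)$ of a Jordan chain gives the Jordan equations. Hence $\nu=c_0\nu^*$, and $\mu_0=\mu-c_0\mu^*$ satisfies $\hat\mu_0F=0$.

If $D$ is bounded, then $\det F$ is a nonzero polynomial, so $\mu_0=0$. For the orthant, $\hat\mu_0e^{Ft}=\hat\mu_0$, so $\mu_0$ is a finite invariant measure of the unreflected process. Since $\1\cdot X(t)\to-\infty$, it vanishes.
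\end{proof}

In particular, the conjecture of \cite{DH91} holds for nondegenerate Brownian motion in a box of any dimension under \eqref{eq:dom}. Some condition of this kind is needed, even if all solutions are required to have densities and all corner matrices are invertible.

To see this, let $X$ be a standard planar Brownian motion and $D=[0,1]^2$. Take the direction $(\sqrt3,1)$ on the bottom side, $(1,\sqrt3)$ on the left side, and the inner normal on the other two sides. At each corner the two directions are linearly independent, and a positive combination of them points into the interior. So the reflected process exists and is unique in law \cite{DW}. The construction below uses the conformal mapping method of \cite{HLS}.

\begin{proposition}
For this model the equation $\mu(Ah)+S_\nu(h)=0$, $h\in C^2(\R^2)$, has a real solution in which $\mu$ and the $\nu_f$ have integrable densities, smooth away from the corners, $\mu$ has total mass $1$, and the density of $\mu$ changes sign.
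\end{proposition}
\begin{proof}
Identify $\R^2$ with $\C$. Let $\Phi$ be holomorphic in the square and continuous up to its sides, with growth of order at most $2/3$ at the corners. Let $\bn$ be the inner unit normal. For real $h$, apply Stokes' formula to $\Phi\Delta h=4\partial_{\bar z}(\Phi\,\partial_zh)$ and take real parts. Small arcs around the corners contribute nothing in the limit, and we get
\[
\int_D\Re\Phi\;\tfrac12\Delta h\,\D x+\tfrac12\int_{\partial D}(\Phi\bn)\cdot\nabla h\,\D s=0 .
\]
Here $\Phi\bn$ is a product of complex numbers, read as a vector. So $\Phi$ gives a solution with interior density $\Re\Phi$ whenever $\Phi\bn$ is a real multiple of the direction of reflection. This means that, modulo $\pi$, the argument of $\Phi$ is $-\pi/3$ on the bottom side, $\pi/3$ on the left side, and $0$ on the other two.

Let $w$ map the square conformally onto the upper half-plane, sending $0,1,1+\iu$ to $0,1,\infty$. By symmetry $w(\iu)=-1$. With principal branches, put
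\[
\Phi_t=w^{2/3}(w-1)^{-1/3}(w+1)^{-1/3}\,(1+t/w),\qquad t\in\R .
\]
Each $\Phi_t$ has the required arguments. It also has the required growth, because $w$ doubles the angle at each corner. We have $|\arg\Phi_0|\le\pi/3$, so $\int_D\Re\Phi_t\,\D x>0$ for small $t$. For $t>0$, near the origin, $\Re\Phi_t$ is positive along the bottom side and negative along the left side. Take a small $t>0$ and normalize.
\end{proof}

\end{document}
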